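\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pad}{P^{Ad}}
\newcommand{\tv}{T_{vert}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Lie group string topology from a collapse at the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen and Klang proved that the Chataur--Menichi string topology of a compact Lie group $G$ is represented by a fiberwise coalgebra spectrum. We give a simpler proof of their theorem. The maps involved are equivariant for actions of $G^2$ on $G$ and of $G^3$ on $G\times G$, and these actions are transitive. The identities that one needs can therefore be tested at a single point, where they follow from one explicit homotopy. No form of Atiyah or Poincar\'e duality is assumed. Afterwards we combine the result with Poincar\'e duality to recover the twisted compact Calabi--Yau structure on the string topology spectrum of a principal bundle over a closed manifold.
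\end{abstract}

\tableofcontents

\section*{Introduction}

String topology comes in two forms, one for closed manifolds and one for classifying spaces of compact Lie groups. Cohen and Klang \cite{CK} described the second form as a twisted homology theory, and used that description to explain a duality between the two. The purpose of this paper is to give a short and self-contained proof of their main theorem.

We first recall the setting. Chas and Sullivan \cite{CS} defined a product on the homology of the free loop space of a closed oriented manifold, and Cohen and Jones \cite{CJ} realized it by a ring spectrum. Gruher and Salvatore \cite{GS} extended this to adjoint bundles of principal bundles, and Cohen and Klein \cite{CKl} interpreted such products as cup products in twisted cohomology. On the other side, Chataur and Menichi \cite{CM} defined a product on $H^*(LBG)$ by integration along the fiber. Gruher \cite{Gr} showed that the ring spectrum of an adjoint bundle is dual to a Thom spectrum carrying a Pontrjagin--Thom coproduct.

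To state the theorem, fix a compact Lie group $G$ of dimension $d$, not necessarily connected, and a principal $G$-bundle $P\to X$ over any space of the homotopy type of a CW complex. Let $\pad=P\times_G G$ be the bundle associated to the conjugation action, and let $\tv$ be its vertical tangent bundle. Write $\ca=\Sigma^\infty_X(\pad_+)$ for its fiberwise suspension spectrum and $\cd\ca$ for the fiberwise Spanier--Whitehead dual. For $f:Y\to X$, let $\cs^P_\bullet(Y,f)$ be the homology spectrum of $Y$ with coefficients in $f^*\cd\ca$. A \emph{weak} coalgebra, fiberwise or not, is one that is coassociative and counital up to homotopy. The following is Theorem 1 of \cite{CK}. We prove it in section 1.

\begin{theorem}\label{main}
The parameterized spectrum $\cd\ca$ is a weak fiberwise coalgebra over $X$, and the following hold.
\begin{enumerate}
\item For every $f:Y\to X$, the spectrum $\cs^P_\bullet(Y,f)$ is a weak coalgebra.
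\item The Thom spectrum $(\pad)^{-\tv}$ has a natural Pontrjagin--Thom coproduct, and there is an equivalence
$$(\pad)^{-\tv}\xr{\simeq}\cs^P_\bullet(X)$$
which preserves coproducts.
\item For every field $k$, the coproduct makes $H^*(\cs^P_\bullet(Y,f);k)$ a graded algebra. If $\tv$ is orientable, this gives an algebra structure of degree $-d$,
$$H^p(\pad;k)\otimes H^q(\pad;k)\to H^{p+q-d}(\pad;k).$$
\item For the universal bundle, $H^*(\cs^{EG}_\bullet(BG);k)$ is isomorphic to the Chataur--Menichi algebra $H^{*+d}(LBG;k)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Comments.}
\begin{enumerate}
\item The heart of the theorem is part (2). The proof in \cite{CK} starts from Atiyah duality, builds a parameterized version of it, and then compares the Atiyah map with the collapse map of the multiplication $G\times G\to G$. One can instead quote general equivariant or parameterized duality theorems, together with the identification of collapse maps as duals \cite{LMS,MS,ABG}. Those theorems contain part (2) as a special case. We use none of them.

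\item The saving comes from using more symmetry than conjugation. Multiplication is equivariant for a transitive action of $G^3$ on $G\times G$, and an equivariant map into the dual of an orbit is determined by its value at one point. The comparison of coproducts thereby becomes the single line (\ref{line}) below. The same principle, with a dimension count, proves the duality itself. The only differential topology needed is tubular neighborhoods.

\item Several ingredients are classical. Our duality map is an instance of the Wirthm\"uller map \cite{W}, and Lemma \ref{local} is a version of the geometric step in the proofs of the Wirthm\"uller isomorphism given by May \cite{May} and Schwede \cite[\S3.2]{Sch}. Rezk \cite{Rez} also expresses Atiyah duality through identities among collapse maps. Two-sided translations and shear maps are central to Rognes's duality for groups \cite{Rog}, and the dimension count is in the spirit of Larson and Sweedler \cite{LS}. What we have not seen elsewhere is the reduction of the coproduct comparison to a point.

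\item For part (4), \cite{CK} refers to \cite{Gr}. We prove it directly from the definition in \cite{CM}, by the standard naturality argument for the Serre spectral sequence. Other constructions of this product may be found in \cite{HL,GL}.
\end{enumerate}

Now let the base be a closed $n$-manifold $M$. The spectrum of sections $\cs_P^\bullet(M)=\Gamma_M(\ca)$ is the manifold string topology ring spectrum. In section 2 we deduce the duality and Calabi--Yau statements of \cite{Gr} and \cite[Theorem 3]{CK}. That section is not needed for Theorem \ref{main}.

\begin{theorem}\label{cy}
Put $R=\cs_P^\bullet(M)$ and $C=\cs^P_\bullet(M)$.
\begin{enumerate}
\item The ring spectrum $R$ and the coalgebra spectrum $C$ are Spanier--Whitehead dual.
\item $R$ is a twisted compact Calabi--Yau ring spectrum of dimension $n-d$, with twisting bimodule $\Sigma^{d-n}C$.
\item Suppose that $TM$ and $\tv$ are oriented for a homotopy commutative ring spectrum $E$. Then $E\wedge R$ is a Frobenius algebra over $E$ with dual $E\wedge C$. That is, there is a map $\lambda:R\to\Sigma^{d-n}E$ such that the pairing $R\wedge R\to R\xr{\lambda}\Sigma^{d-n}E$ induces an equivalence $E\wedge R\simeq\Sigma^{d-n}E\wedge C$.
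\end{enumerate}
\end{theorem}

\section{The Lie group string topology coalgebra}

In this section we prove Theorem \ref{main}. We first work with the fiber $G$ alone, and bring in the bundle $P$ only afterwards.

We regard a parameterized spectrum over $X$ as a functor from the $\infty$-groupoid of $X$ to spectra, as in \cite{ABG}. Its homology spectrum is its colimit, and its spectrum of sections is its limit. For a compact Lie group $K$, a \emph{$K$-spectrum} is a spectrum with a $K$-action, that is, a parameterized spectrum over $BK$. We write $[-,-]^K$ for homotopy classes of $K$-maps, and all equations between maps are equations of such classes. Smash products and duals carry the diagonal action, and a $K$-map is an equivalence if its underlying map is one. In particular representation spheres $S^V$ are invertible.

For a closed $K$-manifold $N$, put $N^\vee=Map(\Sigma^\infty N_+,\bs)$. Since closed manifolds are finite complexes, $N_1^\vee\wedge N_2^\vee\simeq(N_1\times N_2)^\vee$. Evaluation at a point $o\in N$ is denoted by $\ev_o:N^\vee\to\bs$.

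\subsection{Evaluating and collapsing at a point}

\begin{lemma}\label{point}
Let $K$ act transitively on $N$, and let $H$ be the stabilizer of $o\in N$. For every $K$-spectrum $Z$, composition with $\ev_o$ is a bijection
$$[Z,N^\vee]^K\xr{\cong}[Z,\bs]^H.$$
\end{lemma}

\begin{proof}
By adjunction, $[Z,N^\vee]^K=[K/H_+\wedge Z,\bs]^K=[K_+\wedge_HZ,\bs]^K=[Z,\bs]^H$.
\end{proof}

Next let $N$ be a closed $K$-manifold, embedded equivariantly in an orthogonal representation $V$ with normal bundle $\nu$. Then $N^{-TN}=S^{-V}\wedge N^\nu$. The collapse $S^V\to N^\nu$ onto a tubular neighborhood and the Thom diagonal give $K$-maps
$$t:\bs\to N^{-TN},\qquad \delta:N^{-TN}\to N^{-TN}\wedge N_+.$$
Suppose that $o\in N$ is fixed by a closed subgroup $H$. Choose an open $H$-embedding $\phi:T_oN\to N$ with $\phi(0)=o$ and $d\phi_0=1$, for instance a rescaled exponential map. Radial contraction identifies $TN$ and $\nu$ over this chart with their fibers at $o$. Collapsing the complement of the chart therefore gives an $H$-map
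$$c_o:N^{-TN}\to S^{T_oN}\wedge S^{-T_oN}=\bs.$$

\begin{lemma}\label{local}
The following hold $H$-equivariantly.
\begin{enumerate}
\item The class $c_o$ does not depend on the chart. Hence it is preserved by equivariant diffeomorphisms of pointed manifolds, and on a product $c_{(o,o')}=c_o\wedge c_{o'}$.
\item The composite $(c_o\wedge1)\,\delta\,t:\bs\to\Sigma^\infty N_+$ is the inclusion of $o$. In particular $c_o\,t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $c_o$ is the projection to the cofiber of $(N-o)^{-TN}\to N^{-TN}$, followed by the identification of that cofiber with $\bs$ by excision in the chart. Thus it depends only on the germ of $\phi$ at $0$. Two germs differ by an equivariant local diffeomorphism $h$ of $T_oN$ with $h(0)=0$ and $dh_0=1$. The maps $v\mapsto h(sv)/s$ form an equivariant isotopy from the identity, at $s=0$, to $h$.

(2) The chart and the tubular neighborhood combine to give an open $H$-embedding
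$$\psi:V=T_oN\oplus\nu_o\to V,\qquad \psi(0)=o,\quad d\psi_0=1.$$
Set $\psi_0=1$, and $\psi_s(v)=so+(\psi(sv)-o)/s$ for $0<s\le1$. This is a smooth isotopy of open $H$-embeddings with $\psi_1=\psi$. Let $v'$ denote the component of $v$ in $T_oN$. Define a homotopy of $H$-maps $S^V\to S^V\wedge N_+$ by
$$\psi_s(v)\longmapsto v\wedge\phi(sv'),$$
sending the complement of the image of $\psi_s$ to the basepoint. At $s=1$ this represents $(c_o\wedge1)\,\delta\,t$, and at $s=0$ it is $v\mapsto v\wedge o$. Composing with $N_+\to S^0$ gives $c_o\,t=1$.
\end{proof}

\subsection{The dual of $G$ and its coproduct}

Let $G^2$ act on $G$ by $(g_1,g_2)x=g_1xg_2^{-1}$. The action is transitive, and the stabilizer of the identity $e$ is the diagonal copy of $G$, which acts by conjugation. A faithful orthogonal representation $W$ of $G$ gives a $G^2$-embedding $i:G\to V=\mathrm{End}(W)$.

Put $T=G^{-TG}$ and $c=c_e$. By Lemma \ref{point} there is a unique class of $G^2$-maps
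$$\alpha:T\to G^\vee\qquad\text{with}\qquad\ev_e\,\alpha=c.$$

\begin{proposition}\label{dual}
The map $\alpha$ is an equivalence.
\end{proposition}

\begin{proof}
Consider the $G^2$-map
$$\beta:G^\vee\xr{\delta t\wedge1}T\wedge G_+\wedge G^\vee\xr{1\wedge\ev}T.$$
Lemma \ref{local}(2) gives $c\,\beta=\ev_e$. That is, $\ev_e\,\alpha\beta=\ev_e$, and so $\alpha\beta=1$ by Lemma \ref{point}. Therefore
$$\alpha_*:H_*(T;k)\to H_*(G^\vee;k)=H^{-*}(G;k)$$
is onto for every field $k$. Since $G$ is parallelizable, the underlying spectrum of $T$ is $\Sigma^{-d}\Sigma^\infty G_+$. So the source and target of $\alpha_*$ have the same finite total dimension, and $\alpha_*$ is bijective. The cofiber of $\alpha$ is then a finite spectrum with no homology over any field, and is contractible.
\end{proof}

We turn to the multiplication $\mu:G\times G\to G$. Write $G_{ab}$ for $G$ with the $G^3$-action $(g_1,g_2,g_3)x=g_axg_b^{-1}$, and $T_{ab}$ for $T$ with the corresponding action. Then $\mu:G_{12}\times G_{23}\to G_{13}$ is a $G^3$-map, and so is the shear diffeomorphism
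$$\sigma:G_{12}\times G_{23}\to G_{13}\times G_{23},\qquad\sigma(x,y)=(xy,y).$$
Let $\sigma_*:T_{12}\wedge T_{23}\to T_{13}\wedge T_{23}$ be the equivalence induced by $\sigma$ and its derivative.

The Pontrjagin--Thom map of $\mu$ is obtained by lifting $\mu$ to an embedding into the product of $G$ with a representation, collapsing onto a tubular neighborhood, and twisting by minus the tangent bundle of that product. We take the lift $(1\times i)\sigma:(x,y)\mapsto(xy,i(y))$. The collapse for $1\times i$ is $1\wedge t$, so the Pontrjagin--Thom map of $\mu$ is the $G^3$-map
$$\tau:T_{13}\xr{1\wedge t}T_{13}\wedge T_{23}\xr{\sigma_*^{-1}}T_{12}\wedge T_{23}.$$
(The lift $(xy,i(x),i(y))$ used in \cite{CK} gives the same class, as one sees by scaling its middle coordinate to zero.)

\begin{proposition}\label{coproduct}
The following diagram of $G^3$-spectra commutes up to homotopy.
$$
\begin{CD}
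T_{13} @>\tau>> T_{12}\wedge T_{23}\\
@V\alpha VV @VV\alpha\wedge\alpha V\\
G_{13}^\vee @>>\mu^\vee> (G_{12}\times G_{23})^\vee
\end{CD}
$$
\end{proposition}

\begin{proof}
The group $G^3$ acts transitively on $G_{12}\times G_{23}$, and the stabilizer of $(e,e)$ is the diagonal copy of $G$. By Lemma \ref{point} it is enough to compare the two composites, as $G$-maps, after evaluation at $(e,e)$. Since $\sigma$ fixes $(e,e)$, Lemma \ref{local}(1) gives $(c\wedge c)\,\sigma_*^{-1}=c\wedge c$. Using $c\,t=1$, we find
\begin{equation}\label{line}
\ev_{(e,e)}\,(\alpha\wedge\alpha)\,\tau=(c\wedge c)\,\sigma_*^{-1}\,(1\wedge t)=c\wedge(c\,t)=c=\ev_e\,\alpha=\ev_{(e,e)}\,\mu^\vee\alpha,
\end{equation}
as required.
\end{proof}

\subsection{Passage to principal bundles}

From now on we restrict to the diagonal subgroups, so that $G$ acts everywhere by conjugation.

\begin{proof}[Proof of Theorem \ref{main}, apart from (4)]
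The group $G$ is a monoid in $G$-spaces. Dualizing makes $G^\vee$ a weak coalgebra in $G$-spectra, with coproduct $\mu^\vee$ and counit $\ev_e$. The functor $Z\mapsto P\times_GZ$ from $G$-spectra to spectra over $X$ is pullback along the classifying map $X\to BG$, so it preserves smash products and duals. Hence $\cd\ca=P\times_GG^\vee$ is a weak fiberwise coalgebra, and so is $f^*\cd\ca$.

The functor $\colim_Y$ is left adjoint to the constant diagram functor, which is monoidal. It is therefore oplax monoidal, with structure maps induced by the diagonal of $Y$ and by $Y\to *$. Oplax monoidal functors preserve coalgebras, which proves (1).

The homology spectrum of $P\times_GZ$ is $P_+\wedge_GZ$. Since $\tv=P\times_GTG$, we have $P_+\wedge_GT=(\pad)^{-\tv}$. The Pontrjagin--Thom coproduct of this spectrum is the composite
\begin{equation}\label{pt}
P_+\wedge_GT\xr{1\wedge\tau}P_+\wedge_G(T\wedge T)\xr{\ \Delta\ }(P_+\wedge_GT)\wedge(P_+\wedge_GT),
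\end{equation}
where $\Delta$ is the oplax structure map. It is natural in $P$. By Proposition \ref{dual} the map $1\wedge\alpha:P_+\wedge_GT\to P_+\wedge_GG^\vee=\cs^P_\bullet(X)$ is an equivalence. By Proposition \ref{coproduct} and the naturality of $\Delta$ it preserves coproducts. This proves (2).

The cohomology of a weak coalgebra is a graded algebra, under the cross product followed by the map that the coproduct induces. If $\tv$ is oriented, part (2) and the Thom isomorphism give $H^p(\pad)\cong H^{p-d}(\cs^P_\bullet(X))$, so the resulting product on $H^*(\pad)$ has degree $-d$. This proves (3).
\end{proof}

\subsection{The Chataur--Menichi product}

Chataur and Menichi define their algebra when $G$ is connected or finite, so we assume this here. Conjugation then preserves a translation invariant orientation of $G$, and we fix one. Cohomology has coefficients in $k$.

Retracting a pair of pants onto a figure eight turns their correspondence into
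\begin{equation}\label{span}
LBG\xleftarrow{\ m\ }LBG\times_{BG}LBG\xr{\ j\ }LBG\times LBG,
\end{equation}
where $m$ is concatenation and $j$ is the inclusion. With the sign supplied by Kuribayashi and Menichi \cite[\S2]{KM}, the product is
\begin{equation}\label{cm}
a\cdot b=(-1)^{d(d-|a|)}\,m^!j^*(a\times b).
\end{equation}
Here $m^!$ is integration along the homotopy fiber $G$ of $m$, defined from the Serre spectral sequence as
\begin{equation}\label{edge}
H^{p+d}(LBG\times_{BG}LBG)\to E_\infty^{p,d}\subset E_2^{p,d}=H^p(LBG;\mathcal H^d(G))\xr{\langle-,[G]\rangle}H^p(LBG).
\end{equation}
As in \cite{KM}, signs are chosen so that $m^!$ is right $H^*(LBG)$-linear. For finite $G$ the class $[G]$ is the sum of the points, and (\ref{edge}) is the covering transfer used in \cite{CM}. Reversing the orientation of the fiber negates the product and gives an isomorphic algebra.

\begin{proof}[Proof of Theorem \ref{main}(4)]
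Put $L=EG\times_GG$ and $L_2=EG\times_G(G\times G)$. We first recall the well known identification of $L$ with $LBG$ as a fiberwise monoid (see \cite{GS}). Let $\Pi$ be the space of $G$-orbits of Moore paths in $EG$ whose endpoints lie in a common fiber. It is a fiberwise monoid over $BG$ under concatenation. It maps multiplicatively to the Moore loops in $BG$ by projection, and to $L$ by sending a path from $p$ to $pg^{-1}$ to $[p,g]$. Both maps are equivalences on fibers, the first because $EG\to BG$ is a fibration and the second because $EG$ is contractible. So we may replace (\ref{span}) by $L\xleftarrow{m}L_2\xr{j}L\times L$, with $m=EG\times_G\mu$.

The shear $\sigma$ identifies $m$ with the projection $[p,x,y]\mapsto[p,x]$, which is the pullback of the bundle $L\to BG$ along $L\to BG$. Pulling back the $G$-map $t$ in the same way gives a map of spectra over $L$ that is $t:\bs\to G^{-TG}$ on each fiber. On homology spectra it induces
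$$t_L:\Sigma^\infty L_+\to L_2^{-T_m},$$
where $T_m$ is the tangent bundle along the fibers of $m$. Let $u_m$ be the Thom class of $-T_m$. We claim that
\begin{equation}\label{int}
t_L^*(u_m\,z)=m^!(z)\qquad\text{for }z\in H^*(L_2).
\end{equation}
Filter by the skeleta of a CW model of $L$. The left side of (\ref{int}) induces a map from the Serre spectral sequence of $m$ to that of the identity of $L$. On fibers it is evaluation on $[G]$, since by Lemma \ref{local}(2) the homology class of $t$ restricts to the local orientation at every point. So on $E_2$ it is the last arrow of (\ref{edge}). All of $H^{p+d}(L_2)$ has filtration at least $p$, while $H^p(L)$ vanishes in filtration $p+1$. Hence the map is determined by its effect on $E_\infty^{p,d}$, and (\ref{int}) follows.

Let $u$ be the Thom class of $-\tv$ on $L$. In left invariant frames the derivative of $\sigma$ is block triangular, with diagonal blocks $Ad_{y^{-1}}$ and $1$. So $\sigma$ preserves orientations, and identifies $j^*(u\times u)$ with $u\,u_m$. Under this identification the first map in (\ref{pt}) is $t_L$ twisted by $-\tv$, and the second is the map of Thom spectra covering $j$. By (\ref{int}), the product of $ua$ and $ub$ in $H^*(L^{-\tv})$ is therefore
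$$(-1)^{d|a|}\,u\;t_L^*\big(u_m\,j^*(a\times b)\big)=(-1)^{d|a|}\,u\;m^!j^*(a\times b).$$
The sign comes from moving the second Thom class past $a$. Comparing with (\ref{cm}), we see that $a\mapsto(-1)^d\,ua$ is an isomorphism of algebras from $H^{*+d}(LBG)$ to $H^*(L^{-\tv})$. By part (2) the latter is the algebra $H^*(\cs^{EG}_\bullet(BG))$. Theorem \ref{main} is now proved.
\end{proof}

\section{Duality and the twisted Calabi--Yau structure}

In this section $X=M$ is a closed $n$-manifold, and our aim is Theorem \ref{cy}. We begin by restating the relevant notion from \cite{CK}.

\begin{definition}
A \emph{twisted compact Calabi--Yau structure of dimension $r$} on a finite $E_1$-ring spectrum $R$ consists of a bimodule $Q$ and a trace $THH(R;Q)\to\Sigma^{-r}\bs$, subject to two conditions. First, $Q$ is a finite spectrum with $H_*(Q;\mathbb Z/2)\cong H_*(R;\mathbb Z/2)$. Second, the pairing $R\wedge Q\to Q\to THH(R;Q)\to\Sigma^{-r}\bs$ is adjoint to an equivalence of bimodules $R\to\Sigma^{-r}Q^\vee$.
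\end{definition}

For part (3) of the theorem we use Poincar\'e duality with twisted coefficients \cite{Kl,MS,CKl}: if $M$ is $E$-oriented and $\cf$ is any spectrum over $M$, then cap product with $[M]$ is an equivalence
\begin{equation}\label{pd}
\Gamma_M(E\wedge\cf)\xr{\simeq}\Sigma^{-n}E\wedge\colim_M\cf.
\end{equation}

\begin{proof}[Proof of Theorem \ref{cy}]
(1) The spectrum $C=\colim_M\cd\ca$ is finite, because $M$ and $G$ are finite complexes. Duality takes colimits to limits, so $C^\vee=\Gamma_M(\cd\cd\ca)=R$. The coproduct of $C$ is $\mu^\vee$ followed by the map induced by the diagonal of $M$. Its dual is restriction to the diagonal followed by $\mu$, which is the product of $R$.

(2) Give $Q=\Sigma^{d-n}C=\Sigma^{d-n}R^\vee$ the dual bimodule structure. Since $THH(R;Q)=R\wedge_{R\wedge R^{op}}Q$, passing to the adjoint of the pairing identifies traces $THH(R;Q)\to\Sigma^{d-n}\bs$ with bimodule maps $R\to\Sigma^{d-n}Q^\vee=R^{\vee\vee}$. We take the trace corresponding to the biduality equivalence. It remains to compare mod $2$ homology. Theorem \ref{main}(2), the Thom isomorphism, and Poincar\'e duality for the closed $(n+d)$-manifold $\pad$ give
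$$H_q(R)\cong H^{-q}(C)\cong H^{d-q}(\pad)\cong H_{n+q}(\pad)\cong H_q(Q).$$

(3) Let $\fg$ be the Lie algebra of $G$, and let $\kappa:G_+\to S^{\fg}$ be the collapse onto the chart at $e$. Left translation identifies $T$ with $G_+\wedge S^{-\fg}$ and $c$ with $\kappa\wedge1$, where $(g_1,g_2)$ acts on $\fg$ by $Ad_{g_2}$. The map $x\mapsto(y\mapsto\kappa(y^{-1}x))$ is $G^2$-equivariant, and its value at $y=e$ is $\kappa$. By Lemma \ref{point} it is the $\fg$-fold suspension of $\alpha$. Inverting the variable $y$, we conclude from Proposition \ref{dual} that the pairing $(y,x)\mapsto\kappa(yx)$ induces a $G$-equivalence $\Sigma^\infty G_+\simeq G^\vee\wedge S^{\fg}$.

The bundle $P\times_G\fg$ is the restriction of $\tv$ to the identity section, so it has an $E$-theory Thom class $w$. The equivalence just found and the class $w$ give an equivalence $E\wedge\ca\simeq\Sigma^dE\wedge\cd\ca$ over $M$. Since $M$ is a finite complex, $\Gamma_M$ commutes with $E\wedge-$. With (\ref{pd}) we obtain
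\begin{equation}\label{frob}
E\wedge R\simeq\Gamma_M(E\wedge\ca)\simeq\Sigma^d\,\Gamma_M(E\wedge\cd\ca)\simeq\Sigma^{d-n}E\wedge C.
\end{equation}
Now define
$$\lambda:R\xr{\kappa}\Gamma_M(P\times_GS^{\fg})\xr{w}Map(M_+,\Sigma^dE)\xr{\langle-,[M]\rangle}\Sigma^{d-n}E.$$
The identity $\langle y,\xi\cap[M]\rangle=\langle y\cup\xi,[M]\rangle$, for sections $y$ of $\ca$ and $\xi$ of $E\wedge\cd\ca$, says that (\ref{frob}) is adjoint to the pairing $(y,x)\mapsto\lambda(yx)$. This pairing is therefore nondegenerate. By construction it is the Calabi--Yau pairing of part (2), transported along (\ref{frob}).
\end{proof}

\end{document}
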